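\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\mE}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\calM}{{\mathcal M}}
\DeclareMathOperator{\Maj}{Maj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Learning automata from a random walk]{Finite automata are hard to learn\\ from a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a deterministic finite automaton can be learned by watching its output along a uniform random walk on the hypercube. For decision trees and DNF formulas, such a walk is known to be a substitute for membership queries. We prove that for automata it is not. If learning parity with noise is hard at some inverse polynomial noise rate, then no polynomial time algorithm that sees a labelled walk on $\{0,1\}^n$ predicts automata with $n^{\varepsilon}$ states with inverse polynomial advantage. The labels are noiseless and the form of the predictor is unrestricted. The proof constructs automata whose labelled trajectories can be generated, up to a small statistical error, from independent noisy parities.
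\end{abstract}

\maketitle

\section{Introduction}

This article is about the following learning problem. An unknown deterministic finite automaton labels the binary words of length $n$. A word is drawn uniformly and then evolves in time, one randomly chosen letter being resampled at each step. The learner sees the successive words and their labels, and must then predict the label of a fresh uniform word. Can this be done in polynomial time?

The answer is known for the two kinds of access between which this one lies. When the learner may also ask for the label of any word, automata are learnable in polynomial time by the algorithm of Angluin (1987) \cite{angluin}. When the examples are independent, Kearns and Valiant (1994) \cite{KV} proved cryptographic hardness for specially designed distributions. The case of independent uniform examples was raised by Pitt (1989) \cite{pitt}. It was settled by Daniely and Vardi (2021) \cite{DV}, who derived hardness from local pseudorandom generators.

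Learning from Markovian examples goes back to Aldous and Vazirani \cite{AV}, and the walk on the hypercube was studied by Bartlett, Fischer and H\"offgen \cite{BFH}. Bshouty, Mossel, O'Donnell and Servedio (2005) \cite{BMOS} showed that this walk can replace the queries in the polynomial time algorithms for decision trees and DNF formulas. Further benefits of temporal correlation were established in \cite{ELSW}, \cite{JW}, \cite{GMM} and \cite{CMM}. The ``random walks'' of Freund et al.~\cite{freund} belong to a different model, in which the walk moves on the states of the automaton.

In the negative direction, it is shown in \cite{BMOS} that the walk is weaker than queries for a cryptographic class built for that purpose. For automata we know of neither an efficient algorithm nor an earlier hardness result. The usual arguments do not apply. The reduction of \cite{DV} needs independent examples, while consecutive points of a walk are almost equal. A pseudorandom function would tolerate any dependence, but Angluin's algorithm shows that small automata cannot compute one. In fact, two prefixes leading to the same state give equal labels on every suffix. A reduction has to reproduce the dependence that this creates among nearby labels.

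We answer the question in the negative, assuming that learning parity with noise (LPN) in dimension $m$ is hard at noise rate $m^{-c}$ for some $c>0$. The conclusion has the same strength as that of \cite{DV}, namely $n^{\varepsilon}$ states and any inverse polynomial advantage, and it holds against a learner who sees the whole trajectory.

The idea is as follows. The word contains many matrices, placed at the leaves of a tree. Every vertex other than the root carries parity checks, and a leaf is visible when all the checks on its path to the root are satisfied. The automaton adds the visible matrices, multiplies the sum by a secret vector, and takes the majority of the resulting bits. This bit is released only while a rapidly changing gate is open. The gate opens so seldom that only a bounded number of configurations of the tree are seen before the tree has mixed. The checks ensure that, on these configurations, the sum behaves as if no matrix had changed. Hence the released bits are majorities evaluated on linear combinations of boundedly many independent uniform matrices. Finally, we generate all these majorities jointly from LPN samples, by steering the noise into directions that change none of them.

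Some ingredients have predecessors. Error correcting codes were used to neutralize local queries by Awasthi, Feldman and Kanade \cite{AFK}; see also \cite{BDS} for automata with local queries under arbitrary distributions. A walk can travel from one codeword to another, and this is why we nest codes on different time scales. Random affine recombination of LPN samples was used by Golowich, Moitra and Rohatgi \cite{GMR} to produce dependent noise that is close to uniform. The replacement of noise by deterministic rounding goes back to Banerjee, Peikert and Rosen \cite{BPR}. Qian \cite{qian} recently gave a lattice based rounding map with exactly uniform inputs, and applied it to noiseless learning from independent examples.

Section 2 gives the model, the construction and the statements. Theorem \ref{regular}, on the behaviour of the construction along the walk, is proved in Section 3. The hardness result, Theorem \ref{main}, is proved in Section 4.

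\section{Definitions and main result}

We identify $\{0,1\}$ with the field $\F$. The \emph{random walk} on a finite set of binary variables starts from a uniform configuration. At each step a uniformly chosen variable is \emph{updated}, that is, replaced by an independent uniform bit. A \emph{labelled walk} for $f:\F^n\to\F$ lists the updated variables, the successive configurations, and the values of $f$ on them.

A \emph{predictor} is a randomized algorithm that reads a labelled walk for $f$, receives an independent uniform $X^*\in\F^n$, and outputs a bit. Its \emph{advantage} on $f$ is the probability that this bit equals $f(X^*)$, minus $1/2$. An automaton is deterministic and has alphabet $\{0,1\}$. It computes $f$ if the words of length $n$ that it accepts are those with $f=1$.

Let $s\in\F^{m+1}$ have last coordinate $1$. An \emph{LPN sample} with secret $s$ and noise rate $\eta$ is obtained by drawing a Bernoulli variable $\xi$ of parameter $\eta$, and then a uniform $z\in\F^{m+1}$ subject to $z\cdot s=\xi$. Only $z$ is revealed. Thus its last coordinate is a noisy parity of its first $m$ coordinates, which are uniform.

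\begin{assumption}\label{lpn}
There is a constant $c>0$ such that the following holds with $\eta=1/\lceil m^c\rceil$. No randomized algorithm running in time polynomial in $m$ distinguishes, with non-negligible advantage, independent LPN samples with a common uniformly chosen secret from independent uniform vectors of $\F^{m+1}$.
\end{assumption}

This is the usual low-noise form of the LPN assumption \cite{BFKL}, with any polynomial number of samples. The value $c=1/2$ gives the noise rate of \cite{alekhnovich}. Since noise can be added, the assumption becomes weaker as $c$ decreases.

\medskip

We now construct the hard automata. Fix an integer $D\ge1$ and an odd integer $r$. Throughout, $m$ is large in terms of the fixed constants, and asymptotic notation refers to $m\to\infty$. Set
\[
a=2D+2,\qquad k=2a(a+1),\qquad \calM=\F^{\,r\times(m+1)} .
\]
Define constants $\gamma_h$ and $\kappa_h$, for $h=k-1,\dots,1$, by the downward recursion
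\[
\gamma_{k-1}=k+2,\qquad \kappa_h=2a\gamma_h,\qquad \gamma_{h-1}=\big(1+(k+2)\kappa_h\big)\gamma_h .
\]
Let $L_1$ be the least power of two with $L_1\ge m^2$, let $Q_0=1$, and put
\[
Q_h=Q_{h-1}L_h^{\kappa_h},\qquad L_{h+1}=Q_h^{k+2}\qquad(1\le h\le k-1),\qquad N=L_k .
\]
For $h\ge2$ we have $Q_h=Q_{h-1}^{1+(k+2)\kappa_h}$. Therefore
\begin{equation}\label{sizes}
N=Q_h^{\gamma_h},\qquad m^2\le L_h\le Q_h^{1/2}\qquad(1\le h\le k-1).
\end{equation}
In particular, $N$ is bounded by a polynomial in $m$ that depends on $D$ but not on $r$.

A \emph{block} of height $h\in\{1,\dots,k\}$ is a list of at most $L_h$ variables, defined as follows.
\begin{itemize}
\item A block $\lambda$ of height $1$ is called a \emph{leaf}. Its \emph{body} consists of $r(m+1)$ variables, whose values in a configuration $x$ form a matrix $A_\lambda(x)\in\calM$.
\item The body of a block of height $h+1$ is the concatenation of $Q_h^{k+1}$ disjoint blocks of height $h$, called its \emph{children}.
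\item A block of height $h<k$ consists of its body followed by $\kappa_h\log_2L_h$ \emph{check variables}. It is \emph{valid} when the vector of check variables equals $P_h$ times the body, for a fixed binary matrix $P_h$.
\item A block of height $k$ is just its body, and is called a \emph{tree}.
\end{itemize}
The body and the checks each have at most $L_h/2$ variables, as required. We choose $P_h$ so that
\begin{equation}\label{distance}
\text{distinct valid values of a block of height $h$ differ in more than $\kappa_h$ places.}
\end{equation}
This is Varshamov's greedy construction. Start with the columns of the identity matrix, and choose each column of $P_h$ so that it is not a sum of at most $\kappa_h-1$ earlier columns. At most $L_h^{\kappa_h-1}$ of the $L_h^{\kappa_h}$ possible vectors are excluded, so the choice can be made, and in polynomial time. Any $\kappa_h$ columns of $(P_h\,|\,I)$ are then independent, which gives \eqref{distance}.

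Let $x$ be a configuration of a tree. A leaf $\lambda$ is \emph{visible} if all the blocks of height less than $k$ that contain it, including $\lambda$ itself, are valid. Write $v_\lambda(x)$ for the indicator of this event, and set
\[
H(x)=\sum_\lambda v_\lambda(x)A_\lambda(x)\in\calM .
\]
A \emph{gate} consists of $6\log_2N$ consecutive groups of $N^3$ variables. It is \emph{open} in the configuration $y$ if every group has even parity. In this case we write $g(y)=1$, and otherwise $g(y)=0$. A \emph{cell} is a tree followed by a gate. For a word made of $N^8$ cells $(x^\ell,y^\ell)$, possibly followed by unused variables, define
\begin{equation}\label{target}
f_s=\sum_{\ell=1}^{N^8}g(y^\ell)\,\Maj\big(H(x^\ell)s\big)\pmod 2,
\end{equation}
where $\Maj:\F^r\to\F$ is the majority function.

\medskip

Consider the random walk $(x_t,y_t)$ on the variables of one cell. Call $t$ an \emph{open time} if $g(y_t)=1$. We cut the sequence of open times between two consecutive terms $t<t'$ whenever every variable of the tree is updated during the steps $t+1,\dots,t'$. The resulting pieces are the \emph{episodes}. An episode $E$ is \emph{regular} if $x_t$ takes at most $k$ values on $E$ and there are matrices $G_\lambda\in\calM$, not depending on $t$, such that
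\begin{equation}\label{frozen}
H(x_t)=\sum_\lambda v_\lambda(x_t)G_\lambda\qquad\text{for all }t\in E .
\end{equation}

\begin{theorem}\label{regular}
For the random walk on a cell, run for at most $N^D$ steps, all the episodes are regular with probability $1-O(N^{-D})$.
\end{theorem}

Theorem \ref{regular} is unconditional. It allows a labelled walk for $f_s$ to be assembled from independent pieces of bounded dimension, and this leads to the main result.

\begin{theorem}\label{main}
Suppose that Assumption \ref{lpn} holds, and let $\varepsilon>0$ and $d\ge1$. There is no predictor, running in time polynomial in $n$, that for all large $n$ has advantage at least $n^{-d}$ on every function $\F^n\to\F$ computed by an automaton with at most $n^\varepsilon$ states.
\end{theorem}

\begin{rem}
The walk that flips a bit at every step is obtained from ours by deleting the idle steps. The noise sensitivity examples of \cite{BMOS} can also be generated from a labelled walk, as shown there. Theorem \ref{main} therefore covers both models. Some hardness assumption is necessary: if $\mathrm P=\mathrm{NP}$, one can extract independent examples from the walk and find a smallest automaton consistent with them.
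\end{rem}

\section{Proof of Theorem \ref{regular}}

The episodes of an initial part of the walk are initial parts of episodes, and these inherit regularity. So it is enough to consider exactly $N^D$ steps.

We realize the walk in continuous time, by updating each variable at the points of its own Poisson process of rate one. Each step is identified with the time at which it occurs. Put $T=N^D$. A cell has more than $N^3$ variables, so by Chebyshev's inequality the first $N^D$ steps occur in $[0,T)$ with probability $1-O(N^{-D})$. All the times below belong to $[0,T)$. We will use the fact that a Poisson variable with mean $\mu$ is at least $j$ with probability at most $\mu^j$.

\begin{lemma}\label{few}
With probability $1-O(N^{-D})$, the tree takes at most $k$ values on each episode.
\end{lemma}

\begin{proof}
Divide $[0,T)$ into $N^{D+2}$ slots of length $N^{-2}$. Call a slot open if the gate is open at some time in it. We claim that the following hold with probability $1-O(N^{-D})$.
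\begin{enumerate}[(a)]
\item Every tree variable is updated in every interval $[jm,(j+1)m)\subset[0,T)$, with $j$ an integer.
\item No slot contains more than $a$ updates of tree variables.
\item Any $N^3$ consecutive slots include fewer than $2a$ open slots.
\end{enumerate}
Property (a) fails with probability at most $NTe^{-m}$. The mean number of tree updates in a slot is at most $1/N$, so (b) fails with probability at most $N^{D+2}N^{-a}=N^{-D}$.

For (c), the number of updates of a given group of the gate in a given slot is Poisson with mean $N$. Outside an event of probability $e^{-\Omega(N)}$, all these numbers lie between $1$ and $2N$. Condition on update times with this property. The gate then passes through at most $N^2$ configurations in each slot.

Take $a$ distinct slots, no two of them adjacent, in increasing order. Every group is updated between any two of them. Hence, at any fixed time in one of these slots, the parities of the groups are independent and uniform, even given the history up to the end of the preceding chosen slot. The conditional probability that the slot is open is therefore at most $N^2N^{-6}$, and all $a$ slots are open with probability at most $N^{-4a}$. Any $2a$ slots contain $a$ pairwise non-adjacent ones. So (c) fails with conditional probability at most
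\[
N^{D+2}\,N^{3a}\,N^{-4a}=N^{-D}.
\]

Assume (a), (b) and (c). By (a), consecutive times of an episode are less than $2m$ apart. If an episode met $2a$ slots, the first $2a$ of them would lie among $2a(2mN^2+1)\le N^3$ consecutive slots, contrary to (c). By (b), the tree takes at most $a+1$ values in each slot. Thus it takes at most $2a(a+1)=k$ values on the episode.
\end{proof}

Next we look at the blocks, each on its own time scale. For $1\le h<k$, an \emph{$h$-slot} is an interval $[j/Q_h,(j+1)/Q_h)\subset[0,T)$, with $j$ an integer.

\begin{lemma}\label{scales}
With probability $1-O(N^{-D})$, the following hold for every $1\le h<k$.
\begin{enumerate}[(i)]
\item If a block of height $h$ is valid at two times lying in equal or adjacent $h$-slots, then it has the same value at both times.
\item Let $B$ be a block of height $h+1$. Let $I_1,\dots,I_j$, with $j\le k$, be distinct and pairwise non-adjacent $h$-slots, and let $i\le j$. Then there are a child $B'$ of $B$ and a leaf $\lambda$ in $B'$ such that all the blocks on the path from $\lambda$ to $B'$, both included, are valid throughout $I_i$, while $B'$ is invalid throughout $I_{i'}$ for every $i'\ne i$.
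\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{distance}, property (i) can fail only if a block of height $h$ is updated more than $\kappa_h$ times in two consecutive $h$-slots. By \eqref{sizes}, for a given block and a given pair of slots this has probability at most
\[
(2L_h/Q_h)^{\kappa_h}\le 2^{\kappa_h}Q_h^{-\kappa_h/2}=2^{\kappa_h}N^{-a}.
\]
There are at most $N$ such blocks and at most $TQ_h\le N^{D+1}$ pairs of slots. The total is $O(N^{-D})$.

For (ii), fix $B$, the slots and $i$. Fix also a child $B'$ and a leaf $\lambda$ in it, and let $p$ be the first check variable of $B'$. Consider the event that no variable of $B'$ is updated in any of the chosen slots, and that $p$ is updated in each of the $j-1$ gaps between them. These conditions concern disjoint sets of times, and each gap has length at least $1/Q_h$. The event thus has probability at least
\[
e^{-kL_h/Q_h}\,(2Q_h)^{-(k-1)}\ge\tfrac12\,(2Q_h)^{-(k-1)}.
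\]

Condition on update times in this event. The value of $B'$ during $I_i$ is uniform. Revealing the check variables from $\lambda$ upwards shows that the whole path is valid during $I_i$ with probability $\prod_{h'\le h}L_{h'}^{-\kappa_{h'}}=1/Q_h$. The values of $p$ during the other chosen slots are independent uniform bits. They are independent of the value of $p$ during $I_i$ and of the trajectories of all the other variables. Hence, with conditional probability $2^{-(j-1)}$, the first check of $B'$ fails in all these slots.

It follows that each child has the required property with probability at least $(4Q_h)^{-k}$. The $Q_h^{k+1}$ children are independent, so all of them fail with probability at most $\exp(-4^{-k}Q_h)\le\exp(-4^{-k}m)$. The number of choices of $h$, $B$, the slots and $i$ is polynomial in $m$, and a union bound finishes the proof.
\end{proof}

For a block $B$ and a leaf $\lambda$ in it, let $v^B_\lambda(x)$ indicate that all the blocks which contain $\lambda$ and are strictly contained in $B$ are valid. In particular $v^\lambda_\lambda=1$. Put
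\[
H_B(x)=\sum_{\lambda\text{ in }B}v_\lambda^B(x)A_\lambda(x).
\]
Both $v^B_\lambda$ and $H_B$ depend only on the value of $B$. For the whole tree they are $v_\lambda$ and $H$.

\begin{lemma}\label{induction}
Assume (i) and (ii) of Lemma \ref{scales}. Let $B$ be a block of height $h$, and let $E$ be a finite set of times on which $B$ takes at most $h$ values. Then there are $G_\lambda\in\calM$ such that
\[
H_B(x_t)=\sum_{\lambda\text{ in }B}v^B_\lambda(x_t)G_\lambda\qquad\text{for all }t\in E .
\]
\end{lemma}

\begin{proof}
We may suppose that $E$ is not empty, and we use induction on $h$. If $h=1$, the matrix of the leaf is constant on $E$, and we take $G_\lambda$ to be this constant.

Let $h\ge2$. Choose times $t_1,\dots,t_j\in E$, with $j\le h$, one for each value taken by $B$. There are two cases.

Suppose first that these times lie in distinct and pairwise non-adjacent $(h-1)$-slots. By (ii), for each $i$ there is a leaf $\lambda_i$ such that $v^B_{\lambda_i}(x_{t_{i'}})$ equals $1$ for $i'=i$ and $0$ otherwise. These leaves are necessarily distinct. Set $G_{\lambda_i}=H_B(x_{t_i})$, and $G_\lambda=0$ for all the other leaves. The identity holds at $t_1,\dots,t_j$. Since both sides depend only on the value of $B$, it holds on $E$.

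Otherwise two of the times, say $t_1$ and $t_2$, lie in equal or adjacent $(h-1)$-slots. For a child $B'$ of $B$, let $E'$ be the set of times of $E$ at which $B'$ is valid. Either $B'$ is invalid at one of $t_1,t_2$, or by (i) it has the same value at both. In either case $B'$ takes at most $j-1\le h-1$ values on $E'$. The induction hypothesis for $B'$ and $E'$ supplies matrices $G_\lambda$ for the leaves of $B'$. For every $t\in E$ they satisfy
\[
\mathbf 1\{B'\text{ is valid in }x_t\}\,H_{B'}(x_t)=\sum_{\lambda\text{ in }B'}v^B_\lambda(x_t)G_\lambda ,
\]
because $v^B_\lambda=v^{B'}_\lambda$ on $E'$ and both sides vanish on $E\setminus E'$. Summing over the children gives the result.
\end{proof}

On the events of Lemmas \ref{few} and \ref{scales}, we can apply Lemma \ref{induction} to the tree and to any episode. This gives \eqref{frozen} and proves Theorem \ref{regular}.

\section{Proof of Theorem \ref{main}}

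We first show how to produce exact majorities from noisy parities. Let $U=\F^{\,r\times k}$ and $R=rk$. We identify $U$ with $\F^R$ by stacking the columns. The \emph{pattern} of $u\in U$ is
\[
\pi(u)=\big(\Maj(uw)\big)_{w\in\F^k}.
\]
Its entry at $w=0$ is always $0$.

\begin{lemma}\label{basis}
For all positive integers $k$ and $K$ there is an odd $r$ with the following property. For every $u\in U$ there is an invertible binary $R\times R$ matrix $\Delta_u$ such that $\pi(u+\Delta_u\xi)=\pi(u)$ whenever $\xi\in\F^R$ has Hamming weight $|\xi|\le K$.
\end{lemma}

\begin{proof}
Set $q=2^{-k-1}/K$ and $\mu=2^{-k-1}q$. Choose an odd $r$ such that
\begin{equation}\label{choice}
\mu r\ge4K,\qquad 2^k(rk+1)^K e^{-\mu^2r/8}<1 .
\end{equation}
Fix $u$. For $w\ne0$ let $\sigma_w=(-1)^{\Maj(uw)}$. For $u'\in U$ with rows $u'_1,\dots,u'_r$, define the margin
\[
M_w(u')=\sigma_w\sum_{p=1}^r(-1)^{u'_p\cdot w}.
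\]
Then $\pi(u')=\pi(u)$ if and only if $M_w(u')>0$ for all $w\ne0$. In particular $M_w(u)>0$.

The formula
\[
\nu(z)=2^{-k}\Big(1+2^{-k}\sum_{w\ne0}\sigma_w(-1)^{z\cdot w}\Big)
\]
defines a probability distribution on $\F^k$. By orthogonality of characters, $\sigma_w(-1)^{z\cdot w}$ has mean $2^{-k}$ under $\nu$, for every $w\ne0$.

Draw $\delta_1,\dots,\delta_R\in U$, with all their rows independent, as follows. With probability $q$, row $p$ of $\delta_i$ is \emph{active} and equals $u_p+z$, for a fresh $z$ with law $\nu$. Otherwise it is zero. Let $S\subset\{1,\dots,R\}$ have size $j$, with $1\le j\le K$, and put $u^S=u+\sum_{i\in S}\delta_i$. The rows of $u^S$ are independent. Row $p$ equals $u_p$ if none of the $j$ corresponding rows is active, and it has law $\nu$ if exactly one is. Two or more are active with probability at most $j^2q^2/2$. Since $jq\le2^{-k-1}\le1/4$, we get
\begin{align*}
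\mE\,M_w(u^S)&\ge(1-q)^jM_w(u)+rjq\Big((1-q)^{j-1}2^{-k}-\frac{jq}{2}\Big)\\
&\ge rq\Big(\frac34\,2^{-k}-\frac14\,2^{-k}\Big)=\mu r .
\end{align*}
By Hoeffding's inequality, $M_w(u^S)\le\mu r/2$ with probability at most $e^{-\mu^2r/8}$. There are at most $2^k(R+1)^K$ pairs $(w,S)$. By \eqref{choice} we can therefore fix $\delta_1,\dots,\delta_R$ so that all these margins exceed $2K$.

Form the $R\times R$ matrix with columns $\delta_1,\dots,\delta_R$. It can be made invertible by changing only diagonal entries. Indeed, each leading principal minor is an affine function of its last diagonal entry, with the preceding minor as coefficient, so the minors can be made equal to $1$ one after another. Let $\Delta_u$ be the resulting matrix. Each $\delta_i$ has changed in at most one entry. Thus $u^S$ has changed in at most $K$ rows, and each margin by at most $2K$. All the margins remain positive.
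\end{proof}

The next lemma sends the LPN noise along the columns of $\Delta_u$, where it cannot affect the pattern.

\begin{lemma}\label{rounding}
Let $k,K,r$ be as in Lemma \ref{basis}, let $\eta=1/\lceil m^c\rceil$, and let $m$ be large. A polynomial time procedure turns $R$ vectors of $\F^{m+1}$ into matrices $A_1,\dots,A_k\in\calM$ and bits $\beta=(\beta_w)_{w\in\F^k}$, with the following properties.
\begin{enumerate}[(i)]
\item Suppose that the vectors are independent LPN samples with secret $s$. Then the output is within total variation distance $(R\eta)^{K+1}$ of the law under which the $A_i$ are independent and uniform and
\begin{equation}\label{labels}
\beta_w=\Maj\Big(\sum_{i=1}^kw_iA_is\Big)\qquad\text{for all }w\in\F^k .
\end{equation}
\item Suppose that the vectors are independent and uniform. Then $\beta$ is independent of $(A_1,\dots,A_k)$, and $\beta_w$ is a uniform bit for each $w\ne0$.
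\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\F^R$ have independent Bernoulli coordinates of parameter $\eta$. Define a stochastic matrix on $U$ by
\[
W(u,u')=\mathbb P\big(u+\Delta_u\xi=u'\ \big|\ |\xi|\le K\big).
\]
By Lemma \ref{basis}, its transitions preserve the pattern. Its size does not depend on $m$, and its diagonal entries are at least $1-R\eta$. Hence $W$ tends to the identity as $m\to\infty$.

Let $\upsilon$ be the uniform distribution on $U$, written as a row vector. For large $m$, the vector $\omega=\upsilon W^{-1}$ exists and has positive entries. They add up to $1$, because $W^{-1}\mathbf 1=\mathbf 1$. Thus $\omega$ is a probability distribution with $\omega W=\upsilon$.

The procedure puts the given vectors in the rows of an $R\times(m+1)$ matrix $Z$, draws $u$ independently with law $\omega$, and sets
\[
A=\Delta_uZ+u\,(0,\dots,0,1),\qquad \beta=\pi(u).
\]
It then cuts $A$ into $k$ consecutive groups of $r$ rows, which are $A_1,\dots,A_k$. The matrices $\Delta_u$ form a table of constant size, and $\omega$ is found by solving a rational linear system of constant size. We disregard the exponentially small error made in sampling $\omega$ with fair coins.

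In case (i), $\xi=Zs$ is the vector of noise bits. Since the last coordinate of $s$ is $1$, we have $As=u+\Delta_u\xi$. Given $u$ and $\xi$, the matrix $Z$ is uniform subject to $Zs=\xi$. As $\Delta_u$ is invertible, $A$ is then uniform subject to $As=u+\Delta_u\xi$.

Now condition on $|\xi|\le K$. The vector $As$ has law $\omega W=\upsilon$, so $A$ is uniform. Moreover $\beta=\pi(u)=\pi(As)$, which is \eqref{labels}. The complement of the conditioning event has probability at most $(R\eta)^{K+1}$. This proves (i).

In case (ii), $A$ is uniform given $u$, and so it is independent of $\beta$. Since $W$ preserves patterns and $\omega W=\upsilon$, the law of $\beta$ is that of the pattern of a uniform $u'\in U$. For $w\ne0$ the vector $u'w$ is uniform, and its majority is unbiased because $r$ is odd.
\end{proof}

We next insert prescribed matrices into a trajectory without changing its law. Call a trajectory of a cell regular if all its episodes are regular. This can be checked in polynomial time by Gaussian elimination.

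\begin{lemma}\label{insert}
A polynomial time procedure takes a regular trajectory $(x_t,y_t)$ of a cell, together with matrices $A^E_1,\dots,A^E_k\in\calM$ for each episode $E$. It returns a trajectory $(x'_t,y_t)$ with the same sequence of updated variables, and a vector $w_t\in\F^k$ for each open time $t$, with the following properties.
\begin{enumerate}[(i)]
\item For $t\in E$ we have $H(x'_t)=\sum_{i=1}^k w_{t,i}A_i^E$.
\item The vector $w_t$ does not depend on the matrices $A^E_i$. It is nonzero if some leaf is visible in $x_t$.
\item Suppose that the input is a random walk, conditioned on its sequence of updated variables and on being regular. If the $A_i^E$ are uniform, and independent of each other and of the input, then the output trajectory has the same law as the input.
\end{enumerate}
\end{lemma}

\begin{proof}
For a family $\Gamma=(\Gamma_\lambda)$ of matrices indexed by the leaves, let $\zeta(\Gamma)$ be the unique configuration of the tree in which each leaf $\lambda$ holds $\Gamma_\lambda$ and all the blocks of height less than $k$ are valid. The valid values of a block form a linear space. Hence the same blocks are valid in $x$ and in $x+\zeta(\Gamma)$, and
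\begin{equation}\label{shift}
v_\lambda\big(x+\zeta(\Gamma)\big)=v_\lambda(x),\qquad H\big(x+\zeta(\Gamma)\big)=H(x)+\sum_\lambda v_\lambda(x)\Gamma_\lambda .
\end{equation}

Fix the sequence of updated variables and the trajectory of the gate. These determine the episodes. The updates of a tree variable divide time into intervals, which we call its \emph{runs}. The trajectory of the tree is specified by one bit for each run, and for the random walk these bits are independent and uniform. By the definition of the episodes, no run meets two of them.

To \emph{shift $E$ by $\Gamma$} means to add, to the bit of each run that meets $E$, the coordinate of $\zeta(\Gamma)$ corresponding to its variable. This replaces $x_t$ by $x_t+\zeta(\Gamma)$ for $t\in E$, and it leaves $x_t$ unchanged on the other episodes. For fixed $\Gamma$ it is a bijection on the assignments of bits to runs. By \eqref{shift} it preserves regularity, and also all the values $v_\lambda(x_t)$ at open times.

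The procedure treats each episode $E$ as follows. The vectors $(v_\lambda(x_t))_{t\in E}$ span a space of dimension $j\le k$, since $x_t$ takes at most $k$ values on $E$. Choose leaves $\lambda_1,\dots,\lambda_j$ whose vectors form a basis, by a fixed rule that depends only on these vectors. Put
\[
w_t=\big(v_{\lambda_1}(x_t),\dots,v_{\lambda_j}(x_t),0,\dots,0\big).
\]
This gives (ii), because if all the basis vectors vanish at $t$, then so do all the others. By \eqref{frozen} we can solve for matrices $G_1,\dots,G_j$ with $H(x_t)=\sum_{i\le j}w_{t,i}G_i$ on $E$. Shift $E$ by the family with $\Gamma_{\lambda_i}=A_i^E+G_i$ for $i\le j$, and $\Gamma_\lambda=0$ for the other leaves. Then (i) follows from \eqref{shift}.

For (iii), condition also on the trajectory of the gate and on all the values $v_\lambda(x_t)$ at open times. The chosen leaves are now fixed, and the bits of the runs are uniform on a set that is invariant under all the shifts. Whatever these bits are, the matrices $A_i^E+G_i$ are independent and uniform. So the shifts that we apply are independent of the bits, and they preserve the conditional law.
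\end{proof}

\begin{lemma}\label{automaton}
The cells in \eqref{target} occupy at most $N^{12}$ variables, and $f_s$ is computed by an automaton with at most $N^{14}$ states.
\end{lemma}

\begin{proof}
A cell has at most $N+6N^3\log_2N\le N^4$ variables, which gives the first claim. The automaton keeps its position among these variables, together with the following data.
\begin{itemize}
\item For each block $B$ that is being read, the partial value of $H_B(x)s\in\F^r$.
\item For each such block of height $h<k$, the partial value of $P_h$ times its body plus its check vector.
\item The parity of the current group of the gate, a flag saying whether all the earlier groups of this gate were even, and the partial sum in \eqref{target}.
\end{itemize}
At the end of a block of height less than $k$, the automaton adds the first vector to that of the parent if the second vector is zero, and then clears both. At the end of a cell it updates the sum in \eqref{target}. At most one block of each height is being read at a time, so there are at most $2^{kr+3}Q_{k-1}\le N$ states for each position. After the last cell the automaton enters one of two absorbing states. The total is at most $N^{13}+2$.
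\end{proof}

We can now finish the proof of Theorem \ref{main}. Suppose that the predictor exists. We may assume that $\varepsilon\le1$. By increasing $d$, we may also assume that $d$ is an integer and that the predictor reads at most $n^d$ steps. Choose the constants in the following order. First set
\[
b=\lceil14/\varepsilon\rceil,\qquad D=bd+9 .
\]
This determines $k$, and it determines $N$ as a function of $m$. Put $n=N^b$. Since $n$ is bounded by a polynomial in $m$ that does not depend on $r$, there is a constant $K$ with $\eta^K\le n^{-2d-1}$ for all large $m$. Finally take $r$ from Lemma \ref{basis}. By Lemma \ref{automaton}, every $f_s$, regarded as a function on $\F^n$, is computed by an automaton with at most $n^\varepsilon$ states.

Given a supply of vectors in $\F^{m+1}$, our distinguisher works as follows.
\begin{enumerate}
\item Draw a walk of $n^d$ steps on $\F^n$ and an independent uniform test point. For each cell, the steps that update its variables form a walk on that cell. Regard each cell of the test point as a further walk with no steps; such a walk is always regular. If one of the trajectories is not regular, stop and output a uniform bit.
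\item For each episode $E$ of each of these trajectories, apply Lemma \ref{rounding} to $R$ fresh vectors, obtaining $A_1^E,\dots,A_k^E$ and $\beta^E$. Modify the trajectories by Lemma \ref{insert}.
\item Give a cell the value $\beta^E_{w_t}$ at a time $t\in E$, and the value $0$ when its gate is closed. Label each point of the modified walk with the sum modulo $2$ of the current values of its cells. In the same way compute a label $Y^*$ for the modified test point.
\item Run the predictor on the labelled walk and the modified test point, without revealing $Y^*$. Output $1$ if and only if its answer is $Y^*$.
\end{enumerate}
There are at most $N^8(n^d+2)\le3n^{d+1}$ episodes in all, and the running time is polynomial in $m$. Since $n^d\le N^D$, Theorem \ref{regular} shows that the first step stops with probability $O(N^{8-D})=o(n^{-d})$.

Suppose that the vectors are LPN samples with secret $s$. Replace each output of Lemma \ref{rounding} by one with the ideal law described in part (i) of that lemma. The cost in total variation is at most
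\[
3n^{d+1}(R\eta)^{K+1}\le3R^{K+1}\eta\,n^{-d}=o(n^{-d}).
\]
Given the sequence of updated variables, the trajectories of the cells and those of the test point are independent, and they remain so when conditioned to be regular. By Lemma \ref{insert}(iii), the second step therefore preserves the joint conditional law of the walk and the test point. By Lemma \ref{insert}(i) and \eqref{labels}, all the labels computed in the third step, including $Y^*$, are the true values of $f_s$. Hence the distinguisher outputs $1$ with probability at least
\[
\frac12+n^{-d}-o(n^{-d}).
\]

Suppose instead that the vectors are uniform. In the test point drawn in the first step, a given cell has an open gate and a visible first leaf with probability $N^{-6}/Q_{k-1}\ge N^{-7}$. The $N^8$ cells are independent, so one of them has this property except with probability at most $e^{-N}$.

Condition on an outcome of the first step in which there is such a cell and the distinguisher does not stop. Let $E=\{0\}$ be the episode of this cell of the test point. By Lemma \ref{insert}(ii), its vector $w_0$ is determined by the first step and is nonzero. By Lemma \ref{rounding}(ii), the bit $\beta^E_{w_0}$ is uniform, and it is independent of all the matrices and of the bits of the other episodes. It enters $Y^*$ as a summand and is used nowhere else. Therefore $Y^*$ is uniform and independent of the predictor's answer. The distinguisher thus outputs $1$ with probability at most $1/2+e^{-N}$.

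For all large $m$ the two probabilities differ by at least $n^{-d}/2$, which is inverse polynomial in $m$. This contradicts Assumption \ref{lpn} and proves Theorem \ref{main}.

\end{document}
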